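# Signature Dualities on a Single Spacetime: Triality Begins in Twelve Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The signature triality of De Andrade, Rojas and Toppan is an $S_3$ acting on three copies of the fields, one for each Majorana-Weyl signature. We determine, in every dimension and for every reality type of spinors, when the signatures can be permuted by linear transformations of a *single* copy. For Majorana-Weyl spacetimes with $d\ge 8$ this is possible exactly when $d=4,6 \bmod 8$, and the group is then cyclic or dihedral. A single-copy $S_3$ first appears in $d=12$, where it relates $(10,2)$, $(6,6)$ and $(2,10)$. It does not exist in $d=8,9,10,11$. We also classify all triples of signatures related by a triality and give a combinatorial criterion for an arbitrary group to permute real metrics of prescribed signatures.

## 1. Introduction.

Supersymmetry restricts the signature of spacetime without fixing it. This is visible in the brane scan of Blencowe and Duff [1] and in the timelike dualities of Hull [2]. De Andrade, Rojas and Toppan [3] showed that the Majorana-Weyl spacetimes $(8,0)$, $(4,4)$, $(0,8)$ are connected by complex "bridge" matrices which close the group $S_3$. They lifted this signature triality to the dimensions of strings, M-theory and F-theory, and proposed it as a possible invariance.

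Later work took two directions. In the first, algebras and actions in different signatures are derived from one superalgebra or one complex action [4, 5, 6]. This identifies their complexifications, but does not provide a finite group permuting them. In the second, signatures are organized into orbits of the Weyl group of $E_{11}$ and related algebras [7]. The relevant reflections mix the metric with gauge potentials and are not linear maps of spacetime.

The group of [3] acts on the direct sum of three sets of fields. We will see that a construction of this kind works in any dimension, and gives $S_N$ on $N$ copies when there are $N$ signatures. It therefore singles out neither a dimension nor a group. A much stronger requirement is that the group act on one space of vectors and one space of spinors. Each transformation must then carry the real metric, $\Gamma$-matrices and charge conjugation matrix of *every* signature into those of another at the same time. To our knowledge this problem has not been treated before.

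We solve it here. For the $N=2\lfloor d/8\rfloor+1$ Majorana-Weyl signatures in $d\geq 8$, such a group exists if and only if $d=4,6 \bmod 8$. It is then the rotation group or the full symmetry group of an $N$-gon. Thus the triality of [3] can be strengthened to a single-copy action in $d=12$, cannot be in $d=8$ or $10$, and generalizes to dihedral rather than symmetric groups. In odd dimensions the Majorana signatures with fixed $t-s \bmod 8$ admit such a group exactly when $d=5\bmod 8$ or $d+1$ is a power of two.

Section 2 fixes the definitions. Section 3 constructs the transformations, and section 4 introduces the invariant behind the obstructions. The main theorem is proved in section 5. Section 6 treats arbitrary triples and arbitrary groups, and section 7 specializes to $8\le d\le 12$. The appendices contain one longer proof and the relation with Cartan's triality.

## 2. Preliminary results.

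A metric of signature $(t,s)$ has $t$ plus signs and $s$ minus signs, with $d=t+s$. Let $V=\mathbb C^d$, with its usual conjugation, and let $S$ be the space of Dirac spinors. For even $d$ we fix a splitting $S=S^+\oplus S^-$.

A *frame* is a triple $F=(g,\Gamma,C)$. Here $g$ is a nondegenerate symmetric form on $V$, $\Gamma:V\to{\rm End}\,S$ is linear, and $C$ is a nondegenerate bilinear form on $S$, with

$$\Gamma(v)^2=g(v,v),\qquad C(\Gamma(v)\psi,\chi)=\xi\, C(\psi,\Gamma(v)\chi),\qquad \xi=\pm1 .$$

For even $d$ the $\Gamma(v)$ exchange $S^+$ and $S^-$. A pair $(K,H)\in GL(V)\times GL(S)$ acts on frames by

$$g\mapsto g(K^{-1}\cdot,K^{-1}\cdot),\qquad \Gamma\mapsto H\,\Gamma(K^{-1}\cdot)\,H^{-1},\qquad C\mapsto C(H^{-1}\cdot,H^{-1}\cdot). \tag{1}$$

The bridges of [3] are transformations of this form.

Let $c$ be an antilinear map of $S$ with $c^2=\pm1$, and let $\kappa=\pm1$. A frame is *real* for $(c,\kappa)$ if $g$ is real and

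$$c\,\Gamma(v)\,c^{-1}=\kappa\,\Gamma(\bar v),\qquad C(c\psi,c\chi)=\overline{C(\psi,\chi)} .$$

The following facts are standard [8]. Real frames exist in every signature. Both values of $\kappa$ occur for even $d$, while for odd $d$ the value is fixed by $t-s \bmod 4$. The sign $c^2$ depends only on $\kappa$ and $t-s \bmod 8$. When $c^2=1$ one can take $c$ to be complex conjugation, which gives a Majorana representation. This is possible for $t-s=0,\pm1,\pm2 \bmod 8$, the value $0$ being the Majorana-Weyl case.

A *class* is the set of all signatures with given $d$ and given $t-s \bmod 8$. Its $N$ members are

$$t_j=a+4j,\qquad s_j=b+4(N-1-j),\qquad j=0,\dots,N-1, \tag{2}$$

where $a,b\in\{0,1,2,3\}$ and $d=4(N-1)+a+b$.

A *single-copy duality* consists of finitely many frames on the same $V$ and $S$, all real for the same $(c,\kappa)$, and a subgroup of $GL(V)\times GL(S)$ permuting them transitively. The induced permutation group is the *duality group*. The duality is *complete* if its frames represent each signature of a class exactly once. The metrics are not assumed to be simultaneously diagonalizable.

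## 3. Wick rotations of blocks.

Fix a real frame $F$ and a real orthogonal basis $f_x$ with $g(f_x,f_x)=\epsilon_x=\pm1$. Put $e_x=f_x$ if $\epsilon_x=1$ and $e_x=if_x$ otherwise. The matrices $\gamma_x=\Gamma(e_x)$ anticommute, square to $1$, and satisfy $c\gamma_xc^{-1}=\kappa\epsilon_x\gamma_x$.

Let $h$ be a product of an even number of matrices $\Gamma(u)$ with $g(u,u)=1$. Then $h\Gamma(v)h^{-1}=\Gamma(\rho(h)v)$, where $\rho(h)$ is the product of the corresponding reflections, and $h$ preserves $C$. Hence the complex Lorentz transformation $\hat h=(\rho(h),h)$ fixes $F$.

A *block* is an ordered set $X$ of basis directions whose size is a multiple of four and which contains an even number of minus signs. The product $\beta_X=\prod_{x\in X}\gamma_x$ satisfies

$$\beta_X^2=1,\qquad c\beta_Xc^{-1}=\beta_X,\qquad C(\beta_X\psi,\chi)=C(\psi,\beta_X\chi). \tag{3}$$

It anticommutes with $\gamma_x$ for $x\in X$ and commutes with the other $\gamma$'s. Define $W_X=(K_X,U_X)$, where $K_X$ multiplies the directions in $X$ by $i$ and fixes the others, and

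$$U_X=\tfrac12(1+\beta_X)+\tfrac i2(1-\beta_X).$$

One has $U_X^2=\beta_X$, and $U_X\gamma_xU_X^{-1}=i\gamma_x\beta_X$ for $x\in X$. By (1), in the frame $W_XF$ the sign of $g$ is reversed on $X$, and

$$\Gamma(f_x)\mapsto\Gamma(f_x)\beta_X\quad(x\in X),\qquad C\mapsto C(\cdot,\beta_X\,\cdot). \tag{4}$$

The other $\Gamma$-matrices are unchanged. By (3), the new frame is real for the same $(c,\kappa)$. The substitution (4) is the classical one behind $Cl(p+4,q)\simeq Cl(p,q+4)$ [9].

Now take disjoint blocks $X_j$. The $W_{X_j}$ commute, and each leaves the $\gamma$'s of the other blocks unchanged. So for every set $I$ of blocks the frame

$$F_I=\prod_{j\in I}W_{X_j}\,F$$

is real, with the metric reversed exactly on the blocks in $I$. Two kinds of transformations permute these frames.

*i) Permutations of blocks.* Let $X_0,\dots,X_{n-1}$ have size four, with matrices $\gamma_{j\mu}$, $\mu=1,\dots,4$. Their signatures may differ. Set

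$$\tau_j=\frac14\prod_{\mu=1}^4(\gamma_{j\mu}-\gamma_{j+1,\mu}),\qquad j=0,\dots,n-2. \tag{5}$$

This is a product of four anticommuting unit vectors, so $\tau_j^2=1$. Conjugation by $\tau_j$ exchanges $\gamma_{j\mu}$ with $\gamma_{j+1,\mu}$ and fixes the other $\gamma$'s. Therefore $\tau_j\tau_l=\tau_l\tau_j$ for $|j-l|\ge2$, and

$$\tau_j\tau_{j+1}\tau_j=\frac14\prod_\mu(\gamma_{j\mu}-\gamma_{j+2,\mu})=\tau_{j+1}\tau_j\tau_{j+1}.$$

The $\hat\tau_j$ thus generate a representation $\pi\mapsto T_\pi$ of $S_n$ itself, with no double cover. Since $T_\pi$ fixes $F$ and conjugates $W_{X_j}$ into $W_{X_{\pi(j)}}$,

$$T_\pi F_I=F_{\pi(I)}. \tag{6}$$

*ii) Involutive flips.* For a block $X=(1,\dots,4w)$ let

$$r_X=\prod_{l=1}^{2w}\frac{1+\gamma_{2l-1}\gamma_{2l}}{\sqrt2}.$$

Each factor is a product of two unit vectors, and $r_X^2=\beta_X$. The transformation $\hat r_X$ commutes with $W_X$ and with the $W$'s of the other blocks, so it fixes every $F_I$. Moreover $\hat r_X^{\,2}=\hat\beta_X=W_X^2$. Hence $J_X=W_X\hat r_X^{-1}$ satisfies

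$$J_{X_j}^2=1,\qquad J_{X_j}F_I=F_{I\triangle\{j\}}, \tag{7}$$

where $\triangle$ is the symmetric difference. On vectors $J_X$ is built from Pauli matrices $\sigma_y$, the device used in [3].

All these transformations preserve chirality, and those supported on disjoint sets of blocks commute.

The many-copy result of [3] now extends to every class. Start from signature $(t_0,s_0)$, choose $N-1$ blocks of type $(0,4)$, and put $\phi_j=J_{X_1}\cdots J_{X_j}$, with $\phi_0=1$. The frame $\phi_jF$ has signature $(t_j,s_j)$, and the bridges $\phi_i\phi_j$ are involutions. On $N$ copies of $V\oplus S$, let $\pi\in S_N$ send copy $j$ to copy $\pi(j)$ by $\phi_{\pi(j)}\phi_j$. This is a representation of $S_N$ which permutes the $N$ frames.

## 4. An invariant of pairs of metrics.

For real metrics $g,g'$, let $\nu(g,g')$ be the number of negative real eigenvalues of $g^{-1}g'$, counted with algebraic multiplicity. It is symmetric in $g$ and $g'$. It is unchanged when one complex $K$ acts on both metrics, because $g^{-1}g'$ is then conjugated by $K$. For signatures $(t,s)$ and $(t',s')$,

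$$|t-t'|\ \le\ \nu(g,g')\ \le\ \min(t+t',\,s+s'). \tag{8}$$

These are known inertia bounds for pencils [10], and the proof is short. For $0<x<1$ the form $(1-x)g+xg'$ is singular exactly when $-(1-x)/x$ is an eigenvalue of $g^{-1}g'$. At such a point its number of plus signs changes by at most the dimension of its kernel, which is at most the algebraic multiplicity. This gives the lower bound. Applied to $(g,-g')$, it shows that $g^{-1}g'$ has at least $|t-s'|$ positive eigenvalues. Hence $\nu\le d-|t-s'|$, which is the upper bound.

## 5. The signature duality groups.

**Theorem 1.** *Consider a class with parameters $(N,a,b)$ as in (2), and write $N=2^mn$ with $n$ odd.*

*i) A complete single-copy duality exists if and only if $n=1$ or $a,b\ge2$. It can be realized by a chirality-preserving group of matrices isomorphic to $\mathbb Z_2^m$ if $n=1$, and to ${\rm Dih}_n\times\mathbb Z_2^m$ if $n\ge 3$. Here ${\rm Dih}_n$ is the dihedral group of order $2n$.*

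*ii) If $\min(a,b)\le1$, the group of a complete duality is necessarily $\mathbb Z_2^m$. If $N\ge3$ is odd, it is necessarily $\mathbb Z_N$ or ${\rm Dih}_N$. If $N\ge4$, it is never doubly transitive, and in particular never $S_N$.*

*iii) If signatures may be repeated, every class is covered by a single-copy duality with $2^{\lceil\log_2N\rceil}$ frames.*

We begin with the obstructions, which use only the metrics. Let $G$ be the group of a complete duality and put $\nu_{ij}=\nu(g_i,g_j)$. These numbers are $G$-invariant.

*The case $\min(a,b)\le1$.* Reversing all metrics if necessary, assume $a\le1$. By (8), $4j\le\nu_{0j}\le4j+2$, so the numbers $\nu_{0j}$ are distinct. By transitivity, for each fixed $i$ the numbers $\nu_{ij}$ are distinct. For $\pi\in G$, invariance and symmetry give

$$\nu_{\pi(i),\pi^2(i)}=\nu_{i,\pi(i)}=\nu_{\pi(i),i},$$

so $\pi^2(i)=i$ for all $i$. Thus $G$ is an elementary abelian $2$-group. A transitive abelian group acts regularly, so $N=|G|$ is a power of two.

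*The case $N=2k+1\ge3$.* Join $i$ and $j$ by an edge when $\nu_{ij}\ge4(N-1)$. The group $G$ acts transitively on the vertices of this graph, and $0$ is joined to $N-1$ by the lower bound in (8). For any edge, the upper bound gives

$$2a+4(i+j)\ge4(N-1),\qquad 2b+8(N-1)-4(i+j)\ge4(N-1).$$

Since $a,b\le3$, it follows that

$$2k-1\le i+j\le2k+1. \tag{9}$$

The vertex $0$ therefore has one or two neighbours. All vertices have the same degree and their number is odd, so the degree is two. The graph is a union of disjoint cycles of equal length. This length divides $N$ and is therefore odd.

By (9), no edge joins two vertices below $k$ or two vertices above $k$. Every odd cycle must then pass through $k$. So the graph is a single $N$-gon, and $G\subseteq{\rm Dih}_N$. For odd $N$ the only transitive subgroups of ${\rm Dih}_N$ are $\mathbb Z_N$ and ${\rm Dih}_N$.

*The case $N\ge4$.* Here $\nu_{01}\le2a+4\le10$, while $\nu_{0,N-1}\ge12$. So $G$ is not doubly transitive.

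This proves ii) and the necessity in i). We turn to the constructions.

*Powers of two, and iii).* The case $N=1$ is trivial. Let $2^{r-1}<N\le2^r$ with $r\geq1$, and start from a real frame of signature $(t_0,s_0)$. Choose $r$ disjoint blocks of minus directions: $r-1$ of sizes $4,8,\dots,4\cdot2^{r-2}$, and one of size $4(N-2^{r-1})$. Their total size is $4(N-1)\le s_0$.

By (7), their flips generate $\mathbb Z_2^r$, acting regularly on the frames $F_I$. The sums of subsets of the sizes are $0,4,\dots,4(N-1)$, so every signature of the class occurs. If $N=2^r$, each occurs once.

*The dihedral case.* Let $a,b\ge2$ and $n=2k+1\ge3$. Start from a real frame of signature

$$(t_k,s_k)=\big(a+4k,\ b+4k+4(N-n)\big).$$

Choose the following disjoint blocks:

- $X_0$ of type $(2,2)$;
- $X_1,\dots,X_k$ of type $(0,4)$;
- $X_{k+1},\dots,X_{2k}$ of type $(4,0)$;
- $Y_1,\dots,Y_m$, where $Y_l$ has type $(0,\,4n\,2^{l-1})$.

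They use $4k+2$ plus directions and $4k+2+4(N-n)$ minus directions, which are available because $a,b\ge2$.

Place the $X_j$ in order at the vertices of an $n$-gon, and consider the $n$ arcs $A_j=\{j+1,\dots,j+k\}$, with indices mod $n$. Reversing the metric on $A_j$ changes $t$ by $4\delta_j$, where $\delta_j$ is the number of $(0,4)$ blocks in the arc minus the number of $(4,0)$ blocks. Counting gives

$$\delta_j=k-2j\quad(0\le j\le k),\qquad \delta_{k+l}=2l-1-k\quad(1\le l\le k).$$

Each integer from $-k$ to $k$ appears exactly once. Reversing in addition a subset $B$ of the $Y$'s adds $4nq$ to $t$, where $q$ runs once through $0,\dots,2^m-1$. The $N$ frames $F_{A_j\cup B}$ therefore have $t=a+4(k+\delta_j+nq)$, and represent each signature of the class once.

The subgroup ${\rm Dih}_n\subset S_n$ permutes the arcs faithfully and transitively. By (6) and (7), its elements $T_\pi$ and the flips $J_{Y_l}$ generate a group ${\rm Dih}_n\times\mathbb Z_2^m$ which permutes these frames transitively. The rotations alone are transitive on the arcs, so for odd $N$ both groups listed in ii) occur. ∎

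For Majorana spinors the theorem gives the following table, with $k\ge0$. The classes $t-s=-1,-2$ follow by exchanging $t$ and $s$.

| $t-s \bmod 8$ | $d$ | $N$ | $(a,b)$ | complete duality |
|---|---|---|---|---|
| $0$ | $8k,\ 8k+2$ | $2k+1$ | $(0,0),\ (1,1)$ | only if $N=1$ |
| $0$ | $8k+4,\ 8k+6$ | $2k+1$ | $(2,2),\ (3,3)$ | always |
| $1$ | $8k+1,\ 8k+3$ | $2k+1$ | $(1,0),\ (2,1)$ | only if $N=1$ |
| $1$ | $8k+5$ | $2k+1$ | $(3,2)$ | always |
| $1$ | $8k+7$ | $2k+2$ | $(0,3)$ | iff $N$ is a power of two |
| $2$ | $8k+2,\ 8k+4$ | $2k+1$ | $(2,0),\ (3,1)$ | only if $N=1$ |
| $2$ | $8k+6,\ 8k+8$ | $2k+2$ | $(0,2),\ (1,3)$ | iff $N$ is a power of two |

In particular, a class of three signatures is permuted by a single-copy $S_3$ only in $d=12,13,14$.

## 6. Arbitrary triples and arbitrary groups.

A duality need not involve a whole class. For three signatures there is a closed answer.

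**Theorem 2.** *Let $t_1>t_2>t_3$ and $s_j=d-t_j$. Real metrics of signatures $(t_j,s_j)$ which are permuted transitively by a subgroup of $GL(V)$ exist if and only if the $t_j$ have the same parity and*

$$t_1-t_2\le2t_3,\qquad t_2-t_3\le2s_1. \tag{10}$$

*The full permutation group $S_3$ can then be realized. If the three signatures lie in one class, it can be realized on real frames, spinors included.*

For necessity, a transitive group contains a $3$-cycle, so the three numbers $\nu_{ij}$ have a common value $\nu$. The sign of $\det(g_i^{-1}g_j)$ shows that $t_i-t_j=\nu \bmod 2$. Summing around the cycle shows that $\nu$ is even. Finally, (8) gives $t_1-t_3\le\nu\le\min(t_2+t_3,\,s_1+s_2)$, which implies (10).

For sufficiency, put $p=(t_1-t_2)/2$ and $q=(t_2-t_3)/2$. Take diagonal metrics with the following signs.

| set | signs of $(g_1,g_2,g_3)$ | number of directions |
|---|---|---|
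| $X_1$ | $(+,-,-)$ | $p+q$ |
| $X_2$ | $(+,-,+)$ and $(-,+,-)$ | $p$ and $q$ |
| $X_3$ | $(+,+,-)$ | $p+q$ |
| the rest | $(+,+,+)$ and $(-,-,-)$ | $t_3-p$ and $s_1-q$ |

By (10) all the counts are nonnegative. Let $g$ carry the majority sign in each direction, so that $g_j$ is $g$ reversed on $X_j$. Permuting the three equally large sets $X_j$ in the complex orthonormal basis $e_x$ of $g$ permutes the $g_j$.

If the signatures lie in one class, $p$ and $q$ are even. Take a real frame $F$ with metric $g$. Its value of $t-s$ agrees mod $4$ with that of the class, so any $\kappa$ allowed for the class can be used. For $\{j,k,l\}=\{1,2,3\}$ the set $X_k\cup X_l$ is a block. Let $Z$ multiply the directions of $X=X_1\cup X_2\cup X_3$ by $i$ and act trivially on spinors. Then

$$F_j=Z\,W_{X_k\cup X_l}\,F$$

has metric $g_j$.

The factor $Z$ reverses the reality sign of the $\Gamma$-matrices along $X$. The even product $\omega=\prod_{x\in X}\gamma_x$ anticommutes with exactly these matrices, commutes with $c$, and preserves each $C_j$. Hence all three frames are real for $(c\omega,\kappa)$. The exchanges of two sets $X_j$, defined as in (5) with $p+q$ unit vectors, fix $F$, commute with $Z$ and permute the three $W$'s. They therefore induce $S_3$ on the $F_j$. ∎

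Within one class $t_1-t_2$ and $t_2-t_3$ are at least $4$, so (10) forces $t_3\geq 2$ and $s_1\ge2$. In no dimension can such a triality involve a Euclidean or Minkowskian signature.

For a general group, the problem for metrics reduces to a finite combinatorial one. Let $G$ be a permutation group of a finite set $\Omega$. It acts on $\mathbb Z^\Omega$ by permuting components. Call a pair $\{\epsilon,-\epsilon\}$ with $\epsilon\in\{\pm1\}^\Omega$ a *cut*.

**Theorem 3.** *For $\sigma\in\mathbb Z^\Omega$ the following are equivalent.*

*i) There are real metrics $g_i$, $i\in\Omega$, in dimension $d$, with $t_i-s_i=\sigma_i$, such that for each $\pi\in G$ some $K\in GL(V)$ sends every $g_i$ to $g_{\pi(i)}$.*

*ii) $\sigma$ is a sum of $d$ vectors in $\{\pm1\}^\Omega$ whose cuts form a $G$-invariant multiset.*

*When these hold, the $g_i$ can be chosen diagonal and the $K$'s monomial, with nonzero entries $1$ or $i$.*

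Thus non-diagonal metrics never produce a new pattern of signatures. The proof is in appendix 1.

## 7. An application: eight to twelve dimensions.

*Twelve dimensions.* Take real $64\times64$ matrices $\Gamma_1,\dots,\Gamma_{12}$ for the metric

$$g=(+,+,-,-\,|\,-,-,-,-\,|\,+,+,+,+),$$

and a real $C$. For the three displayed blocks,

$$\beta_0=-\Gamma_1\Gamma_2\Gamma_3\Gamma_4,\qquad\beta_1=\Gamma_5\Gamma_6\Gamma_7\Gamma_8,\qquad\beta_2=\Gamma_9\Gamma_{10}\Gamma_{11}\Gamma_{12}.$$

Applying (4) to block $0$, $1$ or $2$ gives Majorana-Weyl frames $F_0,F_1,F_2$ of signatures $(6,6)$, $(10,2)$, $(2,10)$. They are permuted by

$$\tau_0=\frac14\prod_{\mu=1}^4(\gamma_\mu-\gamma_{\mu+4}),\qquad \tau_1=\frac14\prod_{\mu=1}^4(\gamma_{\mu+4}-\gamma_{\mu+8}),$$

which satisfy $\tau_0^2=\tau_1^2=(\tau_0\tau_1)^3=1$.

Let $L(F;\varphi)$ be any scalar built covariantly from a frame and from fields $\varphi$. Then $\sum_jL(F_j;\varphi)$ is an $S_3$-invariant function of one set of fields. This gives invariants of the kind proposed in [3] without tripling the fields. The simplest is $g_0+g_1+g_2=g$.

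The first block has the signature of the $(2,2)$ brane worldvolume of [1]. The other eight directions have signatures $(4,4)$, $(8,0)$, $(0,8)$ in the three frames. The triality must mix the two sets of directions, since otherwise it would restrict to an eight-dimensional one, which section 5 excludes.

*Eight to eleven dimensions.* No complete duality exists for the Majorana classes with three signatures. By Theorem 1 iii), the minimal number of frames covering such a class is exactly four. In ten dimensions, for example, $\mathbb Z_2\times\mathbb Z_2$ permutes frames of signatures $(1,9)$, $(5,5)$, $(5,5)$, $(9,1)$.

Using all six Majorana signatures of $d=11$, each once, does not help. The sign of $\det(g_i^{-1}g_j)$ is invariant and separates the two classes. The stabilizer of one class in a transitive group would be transitive on its three metrics, which is impossible.

Cartan's triality does not remove the obstruction in $d=8$ either. Allow arbitrary linear maps of $V\oplus S^+\oplus S^-$, and ask only that they permute the three symmetric forms $g_j\oplus C_j$. In signatures $(8,0)$ and $(0,8)$ each of the three $8\times8$ blocks is definite, being an invariant form on a real irreducible representation of a compact group. In signature $(4,4)$ each block is split, because $\Gamma(f_x)\Gamma(f_y)$ reverses the sign of $C$ when $\epsilon_x\epsilon_y=-1$.

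Applying (8) to each block gives $\nu=12$ between the split frame and either definite frame. Between the two definite frames it gives a multiple of $8$. No linear map can therefore permute the three forms cyclically.

## 8. Conclusions.

On many copies of the fields, the signatures of a class can always be permuted by the full symmetric group. On one copy, they form a single orbit exactly when their number is a power of two or each of them has at least two time and two space directions. For Majorana-Weyl spinors with $d\ge8$ this selects $d=4,6 \bmod 8$ and cyclic or dihedral groups. The first case is the triality of $(10,2)$, $(6,6)$, $(2,10)$.

These results concern the algebraic data from which actions are built. As in [3], the transformations are complex, and no equivalence of quantum theories is claimed. We have not determined the minimal number of frames for every class without a complete duality, nor when the general metric dualities of Theorem 3 lift to spinors.

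## Appendix 1: Proof of Theorem 3.

Assume ii), with $\sigma=\sum_x\epsilon^x$, and put $g_i={\rm diag}(\epsilon^1_i,\dots,\epsilon^d_i)$. For $\pi\in G$ there is a permutation $x\mapsto x'$ with $\epsilon^{x'}_{\pi(i)}=\pm\epsilon^x_i$ for all $i$, the sign depending only on $x$. Set $Kf_x=f_{x'}$ or $if_{x'}$ according to this sign. This proves i) and the last assertion.

For the converse, consider tuples $A=(A_i)_{i\in\Omega}$ of real invertible matrices. Call $A$ and $(PA_iQ)$ *equivalent* for invertible $P,Q$. Tuples are modules over a finite-dimensional algebra, so two standard theorems apply. By Krull-Schmidt, a tuple is a direct sum of indecomposables, uniquely up to equivalence. By Noether-Deuring, real tuples which are equivalent over $\mathbb C$ are equivalent over $\mathbb R$.

Let $m_\alpha$ be the multiplicity in $(g_i)$ of the indecomposable type $\alpha$, and $d_\alpha$ its size. By i), the multiplicities are invariant under relabelling by $G$. Call $\alpha$ *symmetric* if it contains a tuple of symmetric matrices. The first two steps below are standard in the theory of systems of forms [11], and we include their proofs.

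*Step 1. Equivalent indecomposable symmetric tuples $A,A'$ are congruent over $\mathbb R$ up to an overall sign.*

After a congruence, $A'_i=A_iM$. Symmetry of both tuples says that $M$ is self-adjoint for every $A_i$. The real primary decomposition of $M$ is then orthogonal for every $A_i$, so it has only one summand. Hence one of $\pm M$ has no eigenvalue in $(-\infty,0]$. It has a square root $L$ which is a real polynomial in $M$, and $A'_i=\pm L^TA_iL$.

Each symmetric type therefore has a signature vector $\sigma^\alpha\in\mathbb Z^\Omega$, defined up to an overall sign.

*Step 2. A symmetric tuple $A$ with no common orthogonal splitting is either indecomposable or congruent to a tuple $\begin{pmatrix}0&B_i\\B_i^T&0\end{pmatrix}$.*

Suppose $A$ is decomposable. The projection on a summand is an idempotent $e\ne0,1$ which has the same adjoint $e^*$ for all the $A_i$. Put $f=1-e$. An operator which is self-adjoint for all the $A_i$ is invertible or nilpotent, since its Fitting decomposition is orthogonal. So $e^*e$ and $ff^*$ are nilpotent. Their products in both orders vanish, because $ef=0$, so their sum is nilpotent too.

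The operator $u=e-e^*$ satisfies

$$u^*=-u,\qquad u^2=1-e^*e-ff^*.$$

Its eigenvalues are therefore $\pm1$. Since $u$ is skew-adjoint, both generalized eigenspaces are totally isotropic for every $A_i$. This gives the stated form.

*Step 3. The signature vector.*

Split $(g_i)$ orthogonally as far as possible. An indecomposable piece contributes $\pm\sigma^\alpha$ to $\sigma$. A piece of the second kind contributes zero and is equivalent to $B\oplus B^T$. It contains each symmetric type an even number of times, and its other summands have even total size. Assigning opposite signs within these pairs, we obtain

$$\sigma=\sum_{\alpha\ {\rm symmetric}}\ \sum_{l=1}^{m_\alpha}\pm\,\sigma^\alpha ,\qquad d-\sum_{\alpha\ {\rm symmetric}}m_\alpha d_\alpha=2z, \tag{11}$$

with $z$ a nonnegative integer.

*Step 4. Replacement by cuts.*

The components of $v=\pm\sigma^\alpha$ satisfy $|v_i|\le d_\alpha$ and $v_i=d_\alpha \bmod 2$. Hence

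$$v_i=\sum_{l\in\{1-d_\alpha,\,3-d_\alpha,\,\dots,\,d_\alpha-1\}}{\rm sgn}(v_i-l).$$

This writes $v$ as a sum of $d_\alpha$ sign vectors. The multiset of their cuts is unchanged under $v\mapsto-v$, and it transforms covariantly under relabelling of $\Omega$.

Use this expansion for each term of (11), and add $z$ pairs of constant vectors $+1$ and $-1$. We obtain $d$ sign vectors with sum $\sigma$. Their cuts form a $G$-invariant multiset, because the $m_\alpha$ are $G$-invariant. ∎

## Appendix 2: The relation with Cartan's triality.

The twelve-dimensional $S_3$ does act as Cartan's triality, on an $so(8)$ different from the transverse Lorentz algebra. We use the standard complex decomposition

$$e_7=sl_2\oplus so(12)\oplus(\mathbb C^2\otimes S^+),$$

on which $Spin(12,\mathbb C)$ acts by automorphisms. Its refinement into seven $sl_2$'s is well known [12]. Take $S^+$ to be the subspace where $\beta_0\beta_1\beta_2=1$.

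The algebra $so(4)$ of block $j$ splits into two copies $\mathfrak a_j^\pm$ of $sl_2$. Here $\mathfrak a_j^\pm$ acts by doublets where $\beta_j=\pm1$, and trivially where $\beta_j=\mp1$. The centralizer of the three $\mathfrak a_j^-$ in $e_7$ is therefore

$$sl_2\oplus\mathfrak a_0^+\oplus\mathfrak a_1^+\oplus\mathfrak a_2^+\oplus({\bf 2},{\bf 2},{\bf 2},{\bf 2}).$$

Its roots are $\pm2y$, $\pm2x_j$ and $\pm y\pm x_0\pm x_1\pm x_2$, so it is $so(8)$. A system of simple roots is $2x_0$, $2x_1$, $2x_2$, $y-x_0-x_1-x_2$, with the last as the central node.

Choose the Cartan generators by the same formula in the three blocks. Then $\tau_0$ and $\tau_1$ fix $y$ and permute the $x_j$. They induce all permutations of the three outer nodes of the Dynkin diagram, which is Cartan's triality.
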